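\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}

\begin{document}

\title[A Short Derivation of the Asymptotics of $\zeta(s)$]{A Short Derivation of the Asymptotics to all Orders of the Riemann Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fokas and Lenells which extends the Riemann--Siegel formula, to all orders, to sums of unequal length. The Hankel contour is opened into a wedge, and the Taylor remainder is controlled along an entire line by one elementary inequality. The same argument applies whether or not the saddle point is close to a pole. The error term is uniform in the number of terms retained; it is slightly smaller than the original one and holds in a larger range.
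\end{abstract}

\maketitle

\section{Introduction}

The approximate functional equation of Hardy and Littlewood, see chapter IV of Titchmarsh \cite{T}, compares $\zeta(s)$, $s=\sigma+it$, with two sums whose lengths have product $t/2\pi$. Denoting these lengths by $t/\eta$ and $\eta/2\pi$, we define the remainder $R(s,\eta)$ by
\begin{equation}\label{Rdef}
\zeta(s)=\sum_{n=1}^{[\frac t\eta]}\frac1{n^s}+\chi(s)\sum_{n=1}^{[\frac{\eta}{2\pi}]}\frac1{n^{1-s}}
+e^{-i\pi s}\Gamma(1-s)\,e^{\frac{i\pi(s-1)}2}\eta^{s-1}R(s,\eta),
\end{equation}
where $\chi(s)=\pi^{-1}(2\pi)^s\sin(\frac{\pi s}2)\Gamma(1-s)$.

\subsection{The large $t$ asymptotics for sums of unequal length}
For sums of equal length, that is for $\eta=\sqrt{2\pi t}$, the complete expansion of $R$ was found by Riemann and published by Siegel \cite{S}. Fokas and Lenells \cite[Theorem 4.4]{FL} extended it to $\epsilon\sqrt t<\eta<t$. They approximate $R$ by an explicit combination of the integral
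\begin{equation}\label{Phidef}
\Phi(\tau,u)=\int_{0\nwarrow1}\frac{e^{\pi i\tau\xi^2+2\pi iu\xi}}{e^{\pi i\xi}-e^{-\pi i\xi}}\,d\xi,\qquad \tau<0,\quad u\in\C,
\end{equation}
and of its first $N-1$ derivatives with respect to $u$. Here $0\nwarrow1$ is a line with direction $e^{3\pi i/4}$ through a point of the interval $(0,1)$. Their error is
\[
O\Big(\Big(\frac{3N}t\Big)^{\frac N6}\frac{\eta}{\sqrt t}\Big),\qquad \epsilon\sqrt t<\eta<t,\quad 1\le N<At,
\]
for some $A=A(\epsilon)>0$. In theorem \ref{main} we prove the same formula with the error
\[
O\Big(\Big(\frac{2N}t\Big)^{\frac N6}\Big(1+\frac{\eta}{\sqrt t}\Big)\Big),\qquad \eta\ge\epsilon,\quad 1\le N\le \frac t4,
\]
which contains their result. When $\eta$ stays away from $2\pi\Z$, the same argument gives an expansion free of $\Phi$, see theorem \ref{explicit}. The other subjects of \cite{FL}, in particular the expansions of its chapter 3 and the two-parameter generalization of $\zeta(s)$, are not considered here.

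\subsection{The form of the proof}
The proof in \cite{FL} follows Siegel and uses a contour made of four pieces. The estimates for three of them are quoted from \cite{T}. On the fourth, the Taylor remainder is bounded by two different Cauchy integrals in two different ranges, and a detour is made if a pole is near. Finally, this piece is extended to a line term by term, which requires a further estimate of the Taylor coefficients.

These steps are replaced here by three observations.
\begin{itemize}
\item[(i)] The line through the saddle point can be followed from infinity all the way to the negative real axis, and the contour can then be completed by one ray. The size of the integrand on this wedge is an elementary function of one real variable (section \ref{sec2}).
\item[(ii)] The bound for the Taylor remainder inside a disk is also a bound for the Taylor polynomial outside it (lemma \ref{taylor}). Thus the truncation of the series and the extension to a full line are estimated together, by Gaussian moments.
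\item[(iii)] The Taylor remainder vanishes at the saddle point, and this zero compensates for any nearby pole. No detour is needed.
\end{itemize}
We use only Riemann's loop integral for $\zeta(s)$, the Hankel and Stirling formulae for the Gamma function, and Cauchy's theorem.

\begin{remark}
1. The starting integral and the function which is expanded at the saddle point are those of Riemann and Siegel \cite{S}, in the form given to them in \cite{FL}. The evaluation of $\Phi$ for rational $\tau$ is classical, see \cite{S} and Mordell \cite{M}; we include the standard argument for completeness.

2. O'Sullivan \cite{OS} has also obtained, by the saddle point method, a complete expansion for sums of unequal length. It is valid in any vertical strip and is expressed through Mordell integrals and a new family of polynomials. For sums of equal length, explicit error bounds are due to Gabcke \cite{G} and Arias de Reyna \cite{A}, who already work on a full line by starting from Riemann's auxiliary integral. For unequal lengths, Simoni\v{c} \cite{Si} gives explicit bounds for $R$ itself, using the indented four-piece contour.

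3. Opening the Hankel contour is a familiar device; Hansen and Tong \cite{HT}, for example, open it into a parabola. Inequalities similar to lemma \ref{taylor} occur in proofs of Watson's lemma, cf.\ \cite{O}. Our contribution lies in the choice of the wedge and in the combination of (i)--(iii).
\end{remark}

\medskip\noindent{\bf Basic Assumption:} We fix $\epsilon>0$ and always suppose that
\[
\boxed{t>0,\quad 0\le\sigma\le1,\quad \eta\ge\epsilon,\quad \eta\notin2\pi\Z.}
\]
The constants implied by $O(\cdot)$ and $\ll$ depend only on $\epsilon$. We write
\[
m=\Big[\frac t\eta\Big],\qquad \ell=\Big[\frac\eta{2\pi}\Big],\qquad \theta=\frac t\eta-m\in[0,1).
\]

\section{An Exact Representation for the Remainder}\label{sec2}

Powers of $w$ are defined with $0<\arg w<2\pi$. Let $W$ be the wedge with vertex $-\eta$ formed by the two rays
\begin{align*}
W_+&:\quad w=\eta y+i\eta(1+y), && y\text{ from }\infty\text{ to }-1,\\
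W_-&:\quad w=\eta y-i\kappa\eta(1+y), && y\text{ from }-1\text{ to }\infty,
\end{align*}
where $\kappa=(2\ell+1)\pi/\eta$. The ray $W_+$ crosses the imaginary axis at the saddle point $i\eta$, and $W_-$ crosses it at $-(2\ell+1)\pi i$. Note that $\frac12<\kappa<1+\frac\pi\epsilon$. Define
\[
G(w)=\frac{w^{s-1}}{(i\eta)^{s-1}}\,e^{-\frac t\eta(w-i\eta)},\qquad K(w)=\frac{e^{\theta w}}{e^w-1}.
\]

\begin{lemma}[An integral over the wedge]\label{exact}
The remainder in \eqref{Rdef} is given by
\[
R(s,\eta)=\frac{e^{-it}}{2\pi i}\int_W G(w)K(w)\,dw.
\]
\end{lemma}

\begin{proof}
Let $H$ be the loop which comes from $+\infty$, turns counterclockwise around the origin on a small circle, and returns to $+\infty$. Riemann's formula \cite[\S2.4]{T} and Hankel's formula state that
\[
\zeta(s)=\frac{e^{-i\pi s}\Gamma(1-s)}{2\pi i}\int_H\frac{w^{s-1}dw}{e^w-1},\qquad
\frac1{n^s}=\frac{e^{-i\pi s}\Gamma(1-s)}{2\pi i}\int_H w^{s-1}e^{-nw}dw.
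\]
Subtracting the second formula for $n=1,\dots,m$ from the first, we find
\[
\zeta(s)-\sum_{n=1}^m\frac1{n^s}=\frac{e^{-i\pi s}\Gamma(1-s)}{2\pi i}\int_H\frac{w^{s-1}e^{-mw}}{e^w-1}\,dw.
\]
The integrand equals $(i\eta)^{s-1}e^{-it}G(w)K(w)$ and decays exponentially as $\re w\to\infty$, so $H$ may be opened into $W$. The poles crossed are $\pm2\pi in$, $1\le n\le\ell$. The residues at such a pair add up to $-2(2\pi n)^{s-1}e^{i\pi s}\sin\frac{\pi s}2$, hence the pair contributes $\chi(s)n^{s-1}$ to the right-hand side.
\end{proof}

The function $K$ satisfies
\begin{equation}\label{Kbound}
K(w)\ll1+\frac1{\dist(w,2\pi i\Z)}.
\end{equation}
Indeed, for $|\re w|\ge1$ we have $|K(w)|\le(1-e^{-1})^{-1}$ because $0\le\theta<1$. For $|\re w|\le1$ the numerator of $K$ is bounded, and the denominator is periodic with simple zeros at $2\pi i\Z$.

\begin{lemma}[The size of the integrand]\label{size}
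Let $W_0$ be the part of $W_+$ on which $|y|\le1$. Then
\begin{equation}\label{sizeeq}
G(w)\ll e^{-\frac{ty^2}2}\quad\text{on }W_0,\qquad\qquad \int_{W\setminus W_0}|G(w)K(w)\,dw|\ll\frac\eta t\,e^{-\frac t2}.
\end{equation}
\end{lemma}

\begin{proof}
Both rays have slope at least $\frac12$ in absolute value, so $|w|\ge\eta/\sqrt5$ on $W$. Hence
\[
|G(w)|\le\sqrt5\,e^{-th},\qquad h=y+\arg w-\frac\pi2.
\]
On $W_+$ we have $h=y-\arctan\frac y{1+y}$, and therefore
\[
\frac d{dy}\Big(h-\frac{y^2}2\Big)=\frac{y(1-2y^2)}{y^2+(1+y)^2}.
\]
Thus the minimum of $h-y^2/2$ on $[-1,1]$ is attained at $-1$, $0$ or $1$. The values at these points are $\frac{\pi-3}2$, $0$ and $\frac12-\arctan\frac12$. None is negative, which proves the first estimate.

On the rest of $W_+$ we have $y\ge1$ and $h\ge y-\frac y{1+y}\ge\frac y2$. On $W_-$ we have $\arg w\ge\pi$ and $h\ge y+\frac32$. The distance from these two rays to $2\pi i\Z$ is at least $\epsilon$ and $\pi/\sqrt{1+\kappa^2}$ respectively, so $K\ll1$ on both. Since $|dw|\ll\eta\,|dy|$, integration in $y$ gives the second estimate.
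\end{proof}

\section{The Asymptotics of the Riemann Zeta Function}\label{sec3}

\begin{theorem}[The asymptotics to all orders for $\eta\ge\epsilon$]\label{main}
For $1\le N\le t/4$,
\begin{align}\label{mainformula}
\zeta(s)={}&\sum_{n=1}^{m}\frac1{n^s}+\chi(s)\sum_{n=1}^{\ell}\frac1{n^{1-s}}
+e^{-i\pi s}\Gamma(1-s)\bigg\{e^{\frac{i\pi(s-1)}2}\eta^{s-1}e^{i\omega}S_N(s,\eta)\\
&+O\bigg(e^{-\frac{\pi t}2}\eta^{\sigma-1}\Big(\frac{2N}t\Big)^{\frac N6}\Big(1+\frac\eta{\sqrt t}\Big)\bigg)\bigg\},\nonumber
\end{align}
uniformly in $t,\eta,\sigma,N$. Here
\[
S_N(s,\eta)=\sum_{n=0}^{N-1}a_n\sum_{k=0}^n\binom nk(2\pi i\ell-i\eta)^k\,\partial_2^{\,n-k}\Phi(\tau_0,u_0),
\]
$\partial_2$ is the derivative in the second variable,
\[
\omega=\frac{2\pi\ell t}\eta-t-\frac{t(2\pi\ell-\eta)^2}{2\eta^2},\qquad
\tau_0=-\frac{2\pi t}{\eta^2},\qquad
u_0=\frac{2t}\eta-\frac{2\pi\ell t}{\eta^2}-m-\frac12,
\]
and the $a_n$ are defined by $a_{-2}=a_{-1}=0$, $a_0=1$ and
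\begin{equation}\label{rec}
i\eta(n+1)a_{n+1}=(\sigma-n-1)a_n-\frac{it}{\eta^2}a_{n-2},\qquad n\ge0.
\end{equation}

Moreover, if $p,q$ are positive integers and $\lambda=(-1)^qe^{-\pi ipq-2\pi iqu}$, then
\begin{equation}\label{rational}
(1-\lambda)\,\Phi\Big(-\frac pq,u\Big)=\sum_{n=0}^{q-1}(-1)^ne^{-\pi in^2\frac pq-2\pi inu}
+\lambda e^{\frac{3\pi i}4}\sqrt{\frac qp}\,\sum_{n=0}^{p-1}e^{\frac{\pi iq}p(u+n+\frac12)^2}.
\end{equation}
\end{theorem}

\begin{remark}
1. Let $t\ge4$ and $\epsilon\sqrt t<\eta<t$. Then $\eta\ge\epsilon$ and $1\le\eta/(\epsilon\sqrt t)$, so the error term in \eqref{mainformula} is
\[
O\Big(e^{-\frac{\pi t}2}\Big(\frac{2N}t\Big)^{\frac N6}\frac{\eta^\sigma}{\sqrt t}\Big).
\]
This gives \cite[Theorem 4.4]{FL}, with $2N$ in place of $3N$ and with $A=\frac14$ for every $\epsilon$.

2. For $N=3$ this error is $O(e^{-\pi t/2}\eta^\sigma/t)$. With $D=\partial_2+2\pi i\ell-i\eta$, we then have
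\[
S_3=\Big(1+\frac{\sigma-1}{i\eta}D-\frac{(\sigma-1)(\sigma-2)}{2\eta^2}D^2\Big)\Phi(\tau_0,u_0).
\]

3. Since $\Phi$ is entire in $u$, equation \eqref{rational} determines it also at the points where $\lambda=1$.
\end{remark}

\begin{lemma}[A Taylor estimate on both sides of a circle]\label{taylor}
Let $r>0$ and suppose that $M=\sum_{n\ge0}|c_n|r^n$ is finite. Let $F$ be any function on a subset of $\C$ such that $F(z)=\sum_{n\ge0}c_nz^n$ whenever $|z|\le r$. Then, at every point of this subset,
\[
\bigg|F(z)-\sum_{n=0}^{N-1}c_nz^n\bigg|\le\Big(\frac{|z|}r\Big)^N\big(M+|F(z)|\big).
\]
\end{lemma}

\begin{proof}
The inequality $|c_nz^n|\le|c_n|r^n(|z|/r)^N$ holds for $n\ge N$ if $|z|\le r$, and for $n<N$ if $|z|>r$. In the first case, sum it over $n\ge N$. In the second, sum it over $n<N$ and use $|F(z)|\le(|z|/r)^N|F(z)|$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Put $z=w-i\eta$. Let $L$ be the line containing $W_+$, that is, $z=(1+i)\eta y$ with $y$ running from $\infty$ to $-\infty$. Define $\phi$ by
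\[
G(i\eta+z)=e^{\frac{itz^2}{2\eta^2}}\phi(z),
\]
and note that $e^{itz^2/2\eta^2}=e^{-ty^2}$ on $L$.

\step{The Taylor coefficients of $\phi$}
In terms of $v=z/(i\eta)$,
\[
\ln\phi(z)=(\sigma-1)\ln(1+v)+it\Big(\ln(1+v)-v+\frac{v^2}2\Big),\qquad|v|<1.
\]
Differentiation gives $(i\eta+z)\phi'=(\sigma-1-itz^2/\eta^2)\phi$. Comparing coefficients, we see that $\phi(z)=\sum a_nz^n$ with the $a_n$ of \eqref{rec}. The coefficients of $\ln\phi$ in $v$ are bounded in modulus by those of $-\ln(1-v)+\frac t3\sum_{k\ge3}v^k$. Exponentiating, we obtain
\begin{equation}\label{M}
\sum_{n=0}^\infty|a_n|(\rho\eta)^n\le\frac1{1-\rho}\,e^{\frac{t\rho^3}{3(1-\rho)}}\le2e^{\frac23t\rho^3},\qquad0<\rho\le\frac12.
\end{equation}

\step{The estimate of the error}
Let $P(z)=\sum_{n<N}a_nz^n$. On $L$, let $F=\phi$ for $|y|\le1$ and $F=0$ for $|y|>1$. Lemmas \ref{exact} and \ref{size} give $F\ll e^{ty^2/2}$ and
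\begin{equation}\label{split}
R=\frac{e^{-it}}{2\pi i}\int_Le^{-ty^2}PK\,dw+\frac{e^{-it}}{2\pi i}\int_Le^{-ty^2}(F-P)K\,dw+O\Big(\frac\eta te^{-\frac t2}\Big).
\end{equation}
We apply lemma \ref{taylor} with $r=\rho\eta$, where $0<\rho\le\frac12$; the points of $L$ with $|z|\le r$ have $|y|<1$, as required. By \eqref{M}, on the whole of $L$,
\[
e^{-ty^2}|F-P|\ll\Big(\frac{\sqrt2\,|y|}\rho\Big)^N\Big(e^{\frac23t\rho^3}e^{-ty^2}+e^{-\frac{ty^2}2}\Big).
\]
Since $\dist(w,2\pi i\Z)\ge|\re w|=\eta|y|$, the bound \eqref{Kbound} gives
\[
|K\,dw|\ll\Big(\eta+\frac1{|y|}\Big)|dy|,
\]
however close $\eta$ is to $2\pi\Z$. For $b>0$ and $N\ge1$, Stirling's formula yields
\begin{align*}
\int_{-\infty}^\infty(\sqrt2\,|y|)^Ne^{-by^2}\Big(\eta+\frac1{|y|}\Big)dy
&=\Big(\frac2b\Big)^{\frac N2}\bigg[\frac\eta{\sqrt b}\,\Gamma\Big(\frac{N+1}2\Big)+\Gamma\Big(\frac N2\Big)\bigg]\\
&\ll\Big(\frac N{eb}\Big)^{\frac N2}\Big(1+\frac\eta{\sqrt b}\Big).
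\end{align*}
Taking $b=t$ and $b=t/2$, we conclude that the second integral in \eqref{split} is
\begin{equation}\label{E}
\ll E(\rho)\Big(1+\frac\eta{\sqrt t}\Big),\qquad\text{where}\quad
E(\rho)=\rho^{-N}\Big(\frac N{et}\Big)^{\frac N2}\Big(e^{\frac23t\rho^3}+2^{\frac N2}\Big).
\end{equation}
Choose $\rho=(N/2t)^{1/3}$, which is at most $\frac12$ because $N\le t/4$. Then $e^{2t\rho^3/3}=e^{N/3}<2^{N/2}$, and so
\begin{equation}\label{Ebound}
E(\rho)\le2\Big(\frac{32N}{e^3t}\Big)^{\frac N6}\le2\Big(\frac{2N}t\Big)^{\frac N6}.
\end{equation}
The last term of \eqref{split} is absorbed, because $(N/t)^N\ge e^{-t}$. Inserting these bounds into \eqref{Rdef} gives the error term in \eqref{mainformula}.

\step{The evaluation of the main term}
The substitution $w=2\pi i(\ell+\xi)$ maps $L$ onto a line $0\nwarrow1$. It gives $z=2\pi i\xi+(2\pi i\ell-i\eta)$ and
\[
\frac{e^{-it}}{2\pi i}\,e^{\frac{itz^2}{2\eta^2}}K(w)\,dw=e^{i\omega}\,\frac{e^{\pi i\tau_0\xi^2+2\pi iu_0\xi}}{e^{\pi i\xi}-e^{-\pi i\xi}}\,d\xi.
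\]
Multiplying the integrand of \eqref{Phidef} by $2\pi i\xi$ has the same effect as applying $\partial_2$. Hence the first term of \eqref{split} equals
\[
e^{i\omega}\sum_{n=0}^{N-1}a_n(\partial_2+2\pi i\ell-i\eta)^n\,\Phi(\tau_0,u_0)=e^{i\omega}S_N(s,\eta).
\]
This proves \eqref{mainformula}.

\step{Proof of (\ref{rational})}
Let $f(\xi)$ be the integrand of \eqref{Phidef} with $\tau=-p/q$, so that $f(\xi-q)=\lambda e^{2\pi ip\xi}f(\xi)$. Moving the line $q$ units to the left crosses the poles $0,-1,\dots,1-q$. Therefore
\[
\Phi-\lambda\int_{0\nwarrow1}e^{2\pi ip\xi}f(\xi)\,d\xi=\sum_{n=0}^{q-1}(-1)^ne^{-\pi in^2\frac pq-2\pi inu}.
\]
On the other hand,
\[
e^{2\pi ip\xi}f(\xi)=f(\xi)+\sum_{n=0}^{p-1}e^{\pi i\tau\xi^2+2\pi i(u+n+\frac12)\xi}.
\]
The $n$th term of this sum is a Gaussian, whose integral along $0\nwarrow1$ equals $e^{3\pi i/4}\sqrt{q/p}\;e^{\frac{\pi iq}p(u+n+\frac12)^2}$. Equation \eqref{rational} follows.
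\end{proof}

\section{The Explicit Form of the Asymptotics away from the Poles}\label{sec4}

This section is not needed for theorem \ref{main}. It shows that the same estimate also yields the expansion of \cite[Theorem 4.1]{FL}, in which $K$ is expanded together with $\phi$.

\begin{theorem}[The asymptotics to all orders for $\dist(\eta,2\pi\Z)\ge\epsilon$]\label{explicit}
Suppose that $\delta=\dist(\eta,2\pi\Z)\ge\epsilon$ and $t\ge1$. Define the coefficients $b_n$ by
\[
\psi(z)=\frac{\phi(z)e^{\theta z}}{e^z-e^{-i\eta}}=\sum_{n=0}^\infty b_nz^n,\qquad|z|<\delta.
\]
Then, for $N\ge1$,
\[
R(s,\eta)=-\frac{e^{-i(m+1)\eta}e^{\frac{i\pi}4}}{2\pi i}\sum_{k=0}^{[\frac{N-1}2]}b_{2k}\,i^k\Big(\frac{2\eta^2}t\Big)^{k+\frac12}\Gamma\Big(k+\frac12\Big)+R_N,
\]
where
\[
R_N\ll\frac\eta{\sqrt t}\times
\begin{cases}
\big(\frac{2N}t\big)^{N/6},& N\le\frac{\delta^3t}{4\eta^3},\\[4pt]
\big(\frac{3N\eta^2}{\delta^2t}\big)^{N/2},& \eta\ge t^{1/3}.
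\end{cases}
\]
\end{theorem}

\begin{proof}
We have $e^{-it}\phi(z)K(i\eta+z)=e^{-i(m+1)\eta}\psi(z)$. By \eqref{Kbound}, $K(i\eta+z)$ is bounded on $L$ and on the disk $|z|\le\frac34\delta$. Cauchy's inequalities and \eqref{M} therefore give
\[
\sum_{n=0}^\infty|b_n|(\rho\eta)^n\ll e^{\frac23t\rho^3},\qquad0<\rho\le\frac\delta{2\eta}\le\frac12.
\]
We now repeat the estimate of the error in section \ref{sec3}, with $\psi$ in place of $\phi$ and without the factor $K$. The weight $\eta+|y|^{-1}$ becomes $\eta$. The Gaussian moments of $\sum_{n<N}b_nz^n$ along $L$ give the stated sum, and
\[
R_N\ll\frac\eta{\sqrt t}\Big(E(\rho)+e^{-\frac t2}\Big).
\]
In the first case we may take $\rho=(N/2t)^{1/3}$ and use \eqref{Ebound}. In the second we take $\rho=\delta/2\eta$; then $t\rho^3\le\pi^3/8$, so that $E(\rho)\ll(8N\eta^2/(e\delta^2t))^{N/2}$, and $8/e<3$. In both cases $e^{-t/2}$ is absorbed, because $(N/t)^N\ge e^{-t}$ and $\eta\ge\delta$.
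\end{proof}

\begin{remark}
The first bound is that of \cite[Theorem 4.1]{FL}. For $t^{1/3}<\eta<\sqrt t$, the bound stated there is $Ne^{-At/\eta^2}+(N\eta^2/t)^{(N+1)/2}$. Our second bound implies it for each fixed $N$, but not uniformly in $N$.

Some additional factor exponential in $N$ is in fact necessary. Take $\eta=2\pi\ell+\frac14$ and $t=\eta[\eta^{3/2}]$, and let $\ell\to\infty$. Then $\theta=0$ and $\psi(z)\to(e^z-e^{-i/4})^{-1}$ uniformly near $0$. The $N$th coefficient of this limit has modulus asymptotic to $4^{N+1}$. For a fixed large even $N$, theorem \ref{explicit} with $N+1$ terms shows that $R_N$ is asymptotic to the first omitted term. Hence $|R_N|/(N\eta^2/t)^{(N+1)/2}$ tends to a limit of order $4^Ne^{-N/2}N^{-1/2}$, which is unbounded in $N$, while the term $Ne^{-At/\eta^2}$ is negligible.
\end{remark}

\end{document}
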